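\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
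\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tO}{\widetilde{\co}}
\newcommand{\hO}{\widehat{\co}}
\newcommand{\tX}{\widetilde X}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Procesi sheaves for nilpotent orbit covers]{Procesi sheaves for nilpotent orbit covers and Sommers's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

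\begin{abstract}
Let $X$ be the affinization of a nilpotent orbit cover in any Lie type, and write $X=\tX/\Gamma$, where $\tX$ is the affinization of the universal cover. We prove a McKay correspondence for this quotient: every $\Q$-factorial terminalization of $X$ carries a Procesi sheaf, whose sheaf of endomorphisms is Cohen--Macaulay, has no higher cohomology, and has global sections $R(\tX)\rtimes\Gamma$. On $T^*(G/P)$ it is a sum of irreducible homogeneous vector bundles. We then show that a lift of a local system to $P$ computes the sections of the local system exactly when its Casimir eigenvalue is minimal. This proves Sommers's conjecture for all even orbits, as well as the vanishing conjecture of Graham, Larson and San Miguel Malaney. We show that Sommers's conjecture fails for an orbit in $\mathfrak{sl}_9$ that is not even. For abelian $\Gamma$, we construct Procesi sheaves over every conical symplectic singularity.
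\end{abstract}

\maketitle
\parskip=4pt \baselineskip=14pt

\section{Introduction}

Let $\co=G/G^e$ be a nilpotent orbit of a simply connected complex semisimple group $G$, and let $\tO$ be its universal cover. The ring $R(\tO)$ of regular functions decomposes as $\bigoplus_\tau M_\tau\otimes\tau^*$, where $\tau$ runs over the irreducible representations of $\pi_1(\co)$ and $M_\tau$ is the space of sections of the corresponding flat bundle. The $G$-modules $M_\tau$ are the classical counterparts of the unipotent representations of $G$ (see \cite{LMBM}).

Kostant \cite{Kos} determined $R(\co)$ for the principal orbit. McGovern \cite{McG} treated all orbits by means of the Jacobson--Morozov resolution $G\times^P\fg_{\ge2}\to\overline\co$. Graham \cite{Gra} determined $R(\tO)$ for the principal orbit, and further covers are studied through representation theory in \cite{Bar} and \cite{LMBM}. Sommers \cite{Som} showed, case by case, that each $\tau$ lifts to the Jacobson--Morozov parabolic. He conjectured that a lift whose highest weight has minimal length defines a vector bundle on the resolution with sections $M_\tau$ and no higher cohomology \cite[Conjecture 4.2]{Som}.

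Graham, Larson and San Miguel Malaney \cite{GLS} recently computed $R(\tO)$ for every orbit of $SL_n$. They replace the Jacobson--Morozov resolution by one particular symplectic resolution $T^*(G/P)$, and prove that its normalization in $\tO$ has rational singularities. They conjecture that the resulting cohomology vanishing holds for all Richardson parabolics and all minimal lifts. They also ask about other types, and about general symplectic singularities.

In this paper we treat these questions as part of the McKay correspondence. For a finite group $\Gamma\subset SL_2$, the modules of covariants on $\C^2/\Gamma$ are the sections of the tautological bundles on the minimal resolution, and there are no higher extensions between these bundles \cite{GV}, \cite{AV}, \cite{KV}. The analogous bundle for $\C^{2m}/S_m$ is the Procesi bundle of Haiman's $n!$ theorem \cite{Hai}. Using quantization in positive characteristic, Bezrukavnikov and Kaledin \cite{BK} constructed such bundles on symplectic resolutions of all linear quotients. Losev \cite{Lo1} extended their construction to $\Q$-factorial terminalizations. We prove the corresponding theorem for nilpotent orbit covers, where the variety on which $\Gamma$ acts is itself singular.

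Here are the precise results. Let $\hO$ be any cover of $\co$. Set $X=\Spec R(\hO)$ and $\tX=\Spec R(\tO)$, and let $\Gamma$ be the Galois group of $\tX\to X$. For a representation $\tau$ of $\Gamma$, put $M_\tau=(R(\tX)\otimes\tau)^\Gamma$. Let $Y\to X$ be any $\Q$-factorial terminalization. Our main result, Theorem \ref{t:procesi}, extends the irreducible local systems to Cohen--Macaulay sheaves $\cP_\tau$ on $Y$ such that the trivial local system extends to $\co_Y$ and
\begin{equation}\label{e:main}
H^i\bigl(Y,\sHom(\cP_\sigma,\cP_\tau)\bigr)=
\begin{cases} M_{\sigma^*\otimes\tau}& i=0,\\ 0& i>0.\end{cases}
\end{equation}
Thus $\cP=\bigoplus\cP_\tau\otimes\tau^*$ has endomorphism ring $R(\tX)\rtimes\Gamma$. If $Y$ is smooth, the category of $\Gamma$-equivariant perfect complexes on $\tX$ embeds fully faithfully in the derived category of $Y$. The proof takes place in characteristic zero and uses no classification.

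The theorem applies to $Y=T^*(G/P)$ for every parabolic $P=LU$, whether or not the moment map is birational. In this case $\cP_\tau$ is the bundle attached to an irreducible $L$-module lifting $\tau$. We determine all lifts that compute $M_\tau$. By Theorem \ref{t:casimir}, a lift $V_\lambda$ satisfies
\begin{equation}\label{e:main2}
H^0(G/P,R(\fu)\otimes V_\lambda)=M_\tau,\qquad H^i(G/P,R(\fu)\otimes V_\lambda)=0\quad(i>0)
\end{equation}
if and only if its Casimir eigenvalue $(\lambda,\lambda+2\rho_L)$ is minimal among the lifts of $\tau$. In that case $M_\tau\cong\Ind_L^G V_\lambda$.

For $G=SL_n$ this proves \cite[Conjecture 8.1]{GLS} (Corollary \ref{c:GLS}). For even orbits, the Jacobson--Morozov resolution is a cotangent bundle, and we deduce Sommers's conjecture in all types, for local systems of every rank (Theorem \ref{t:sommers}). The classification of component groups is used only to compare the length of $\lambda$ with its Casimir eigenvalue. The evenness hypothesis cannot be dropped: there is a minimal lift for the orbit $(6,3)$ of $SL_9$ for which the conjecture fails (Proposition \ref{p:counter}). For orbits that are not even the Jacobson--Morozov resolution is not crepant, and \eqref{e:main} is a replacement for the conjecture that holds for all orbits.

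Much of the argument works for an arbitrary conical symplectic singularity. In that generality we prove \eqref{e:main} when $\Gamma$ is abelian (Theorem \ref{t:abelian}), and we determine which line bundles on a symplectic resolution compute a given rank one local system (Theorem \ref{t:line}). We do not prove \eqref{e:main} for nonabelian covers of arbitrary symplectic singularities; this is Conjecture \ref{conj:general}.

The idea of the proof is to deform $Y\to X$ to a map $\cY\to\cX$ over the affine line which is an isomorphism away from the origin. The original map is semismall, so the deformed map is small. For a small map, a Cohen--Macaulay sheaf with Cohen--Macaulay direct image has no higher direct images. The two-dimensional McKay correspondence lets us deform $M_\tau$ to a Cohen--Macaulay module on $\cX$, and it remains to see that its strict transform on $\cY$ is Cohen--Macaulay. For orbit covers this follows from a comparison of two equivariant lattices, in the manner of Brauer and Nesbitt.

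Section \ref{s:small} contains two lemmas on local cohomology. Section \ref{s:deform} constructs the deformed modules, and Section \ref{s:procesi} constructs the Procesi sheaves. Section \ref{s:Gmod} specializes to cotangent bundles, Section \ref{s:minimal} proves the Casimir criterion, and Section \ref{s:sommers} treats Sommers's conjecture. Section \ref{s:general} returns to general symplectic singularities.

\subsection{Conventions and notation}
The ground field is $\C$, and $R(Z)$ denotes the regular functions on $Z$. An open subset is \emph{big} if its complement has codimension at least $2$. We abbreviate maximal Cohen--Macaulay to MCM. On a normal variety, an MCM sheaf is reflexive and is locally free on the smooth locus, and a reflexive sheaf is determined by its restriction to a big open subset. We identify modules with sheaves on affine varieties.

From now on $G$ is any connected reductive group, and $\tO=G/G^e_0$, where the subscript denotes the identity component. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ whose roots are the negative ones. Let $W$ be the Weyl group. Fix an invariant form on $\fg$ that is positive definite on the real span of the cocharacters. For a Levi subgroup $L\supset T$, the irreducible modules of $L$ and $G$ with highest weights $\lambda$ and $\mu$ are denoted $V_\lambda$ and $V^G_\mu$. Their Casimir eigenvalues are $c_L(\lambda)=(\lambda,\lambda+2\rho_L)$ and $c_G(\mu)=(\mu,\mu+2\rho)$. If $P=LU$ is parabolic, we view $L$-modules as $P$-modules with trivial $U$-action. We write $H^i(G/P,V)$ for the cohomology of $G\times^PV$. The pullback of this bundle to $T^*(G/P)=G\times^P\fu$ has cohomology $H^i(G/P,R(\fu)\otimes V)$.

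\section{Small maps and Cohen--Macaulay sheaves}\label{s:small}

The first lemma is the source of all the vanishing in this paper. The argument is of the kind used to characterize intermediate extensions of perverse coherent sheaves \cite{AB}.

\begin{lemma}\label{l:small}
Let $\Pi:\cY\to\cX$ be a proper birational morphism of varieties. Suppose that $\dim\co_{\cX,x}>2\dim\Pi^{-1}(x)$ for every scheme point $x$ whose fiber has positive dimension. If $\cF$ and $\Pi_*\cF$ are both MCM, then $R^i\Pi_*\cF=0$ for $i>0$.
\end{lemma}

\begin{proof}
Suppose not, and localize $\cX$ at a generic point $x$ of the support of $\bigoplus_{i>0}R^i\Pi_*\cF$. Let $Z$ be the fiber over $x$, and put $f=\dim Z$ and $c=\dim\co_{\cX,x}$. The higher direct images have finite length and vanish for $i>f$. In particular $f\ge1$, so $c>2f$. Applying local cohomology to the triangle $\Pi_*\cF\to R\Pi_*\cF\to\tau_{>0}R\Pi_*\cF$ gives exact sequences
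$$
H^i_Z(\cF)\longrightarrow (R^i\Pi_*\cF)_x\longrightarrow H^{i+1}_x(\Pi_*\cF)\qquad(1\le i\le f).
$$
At each point of $Z$, the local ring of $\cY$ has dimension at least $c-f$. So $\cF$ has depth at least $c-f>i$ along $Z$, and the left term vanishes. The right term vanishes because $i+1\le 2f<c$. This contradicts the choice of $x$.
\end{proof}

The second lemma is a standard local Lefschetz argument (compare \cite{SGA2}).

\begin{lemma}\label{l:depth}
Let $A$ be a finitely generated normal Gorenstein domain and let $0\ne t\in A$. Let $N$ be a finitely generated reflexive $A$-module, and suppose $N/tN$ is a submodule of an MCM $A/tA$-module $M$. If the quotient $Q=M/(N/tN)$ has support of codimension at least $3$ in $\Spec A/tA$, then $Q=0$.
\end{lemma}

\begin{proof}
Suppose not, and localize at a generic point $\fm$ of the support of $Q$. Then $Q$ has finite length, $c=\dim A\geq4$, and $M$ has depth at least $3$. Hence $H^1_\fm(N/tN)=Q$ and $H^2_\fm(N/tN)=0$. Since $H^1_\fm(N)=0$, we obtain an exact sequence
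$$
0\to Q\to H^2_\fm(N)\xrightarrow{\ t\ }H^2_\fm(N)\to0 .
$$
The module $H^2_\fm(N)$ is Matlis dual to $\Ext^{c-2}_A(N,A)$. The latter vanishes at each prime of height $c'<c$, because $N$ has depth at least $\min(2,c')$ there. So $H^2_\fm(N)$ has finite length. A surjective endomorphism of it is injective, and therefore $Q=0$.
\end{proof}

\section{Deformations of local systems}\label{s:deform}

Let $X$ be a conical symplectic singularity of dimension $2n$, and let $\pi:Y\to X$ be a $\Q$-factorial terminalization. We use the following facts, which are due mainly to Kaledin and Namikawa; see \cite{Kal}, \cite{Na1}, and the summary in \cite[Section 2.2]{Lo1}.

\begin{enumerate}
\item[(S1)] $X$ and $Y$ are normal and Gorenstein with canonical singularities, and the singular locus of $Y$ has codimension at least $4$. The map $\pi$ is projective, $\C^*$-equivariant, semismall, and an isomorphism over $X_{\reg}$. Also $H^i(Y,\co_Y)=0$ for $i>0$.
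\item[(S2)] Let $X^1$ be the union of the symplectic leaves of codimension at most $2$, and put $Y^1=\pi^{-1}(X^1)$. The complement of $X^1$ has codimension at least $4$. Near a singular point $x\in X^1$, the map $\pi$ is analytically the product of a smooth germ with the minimal resolution $S_x\to\C^2/\Gamma_x$ of a Kleinian singularity.
\item[(S3)] There is a flat $\C^*$-equivariant family $t:\cY\to\A^1$ with zero fiber $Y$, where $t$ has positive weight, such that $\cX=\Spec R(\cY)$ is a graded deformation of $X$. The map $\Pi:\cY\to\cX$ is projective and is an isomorphism where $t\neq0$.
\end{enumerate}

For (S3) one can restrict the universal Poisson deformation of $Y$ to a general line, but any family with these properties will do. The varieties $\cX$ and $\cY$ are normal and Gorenstein. Indeed, this holds along $t=0$, and every nonempty closed $\C^*$-stable subset meets $t=0$. The open set $\{t\ne0\}\cup X_{\reg}$ is big in both $\cX$ and $\cY$. Since $\pi$ is semismall and $X$ is a divisor in $\cX$, the map $\Pi$ satisfies the hypothesis of Lemma \ref{l:small}.

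Let $\tX\to X$ be a finite Galois cover with group $\Gamma$, where $\tX$ is normal and the map is \'etale over $X_{\reg}$. After replacing $\C^*$ by a finite cover, its action lifts to $\tX$ and commutes with $\Gamma$. We also allow an action of $G$, possibly trivial, on all these varieties. It is assumed to fix $t$ and to commute with $\C^*$ and $\Gamma$. ``Equivariant'' refers to $G\times\C^*$.

For a representation $\tau$ of $\Gamma$, set $M_\tau=(R(\tX)\otimes\tau)^\Gamma$. The variety $\tX$ is klt, hence Cohen--Macaulay \cite[Proposition 5.20, Theorem 5.22]{KM}. So $M_\tau$ is MCM. Comparing reflexive sheaves on $X_{\reg}$ gives
$$
\Hom_{R(X)}(M_\sigma,M_\tau)=M_{\sigma^*\otimes\tau},\qquad \End_{R(X)}R(\tX)=R(\tX)\rtimes\Gamma .
$$
We write $1$ for the trivial representation.

\begin{definition}
An \emph{extension} of $\tau$ is an MCM sheaf $F$ on $Y$ whose restriction to $X_{\reg}$ is isomorphic to that of $M_\tau$. It is \emph{good} if the restriction map $H^0(Y,F)\to M_\tau$ is bijective and $H^i(Y,F)=0$ for $i>0$.

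A \emph{Procesi sheaf} is a sum $\cP=\bigoplus_{\tau\in\Irr\Gamma}\cP_\tau\otimes\tau^*$, where $\cP_\tau$ is an equivariant extension of $\tau$, $\cP_1=\co_Y$, and each $\sHom(\cP_\sigma,\cP_\tau)$ is a good extension of $\sigma^*\otimes\tau$.
\end{definition}

Thus a Procesi sheaf satisfies \eqref{e:main}, and $\End\cP=R(\tX)\rtimes\Gamma$. If $Y$ is smooth, then $\cP$ is a vector bundle with $\Ext^{i}(\cP,\cP)=0$ for $i>0$. In that case, tensoring with $\cP$ is a fully faithful functor from perfect complexes over $R(\tX)\rtimes\Gamma$ to the derived category of $Y$.

We first deform the modules $M_\tau$. As in Namikawa's treatment of Poisson deformations \cite{Na1}, we work on $Y^1$. When $\tX$ is a vector space, modules of this kind come from symplectic reflection algebras \cite{EG}.

\begin{proposition}\label{p:deform}
There are finitely generated equivariant $R(\cX)$-modules $\cM_\tau$ for $\tau\in\Irr\Gamma$, with $\cM_1=R(\cX)$ and $\cM_\tau/t\cM_\tau=M_\tau$, such that each $\Hom(\cM_\sigma,\cM_\tau)$ is MCM and has reduction $M_{\sigma^*\otimes\tau}$ modulo $t$.
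\end{proposition}

\begin{proof}
Let $F_\tau$ be the restriction to $Y^1$ of $\pi^*M_\tau/\mathrm{torsion}$. Near a singular point $x\in X^1$, the local fundamental group of $X_{\reg}$ is $\Gamma_x$, so $M_\tau$ is pulled back from a module of covariants on $\C^2/\Gamma_x$. By \cite{GV}, $F_\tau$ is then the pullback of a sum of tautological vector bundles on $S_x$. By \cite{KV}, these bundles have no higher Ext groups between them, and their Hom modules are modules of covariants. Therefore
$$
R\pi_*\sHom(F_\sigma,F_\tau)=M_{\sigma^*\otimes\tau}|_{X^1}.
$$
Since $M_{\sigma^*\otimes\tau}$ is MCM and $X\setminus X^1$ has codimension at least $4$, it follows that
\begin{equation}\label{e:Y1}
H^0(Y^1,\sHom(F_\sigma,F_\tau))=M_{\sigma^*\otimes\tau},\qquad H^i(Y^1,\sHom(F_\sigma,F_\tau))=0\quad(i=1,2).
\end{equation}

Let $Y^1_m$ be the thickening of $Y^1$ in $\cY$ defined by $t^{m+1}$. The group $G\times\C^*$ is reductive. Hence the obstructions to extending $F_\tau$ equivariantly over the successive thickenings lie in $H^2(Y^1,\sEnd F_\tau)$, which is zero. Choose compatible equivariant vector bundles $F_{\tau,m}$ on $Y^1_m$, with $F_{1,m}$ trivial.

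By the vanishing of $H^1$ in \eqref{e:Y1}, the restriction map
$$
\Hom(F_{\sigma,m},F_{\tau,m})\to\Hom(F_{\sigma,m-1},F_{\tau,m-1})
$$
is surjective with kernel $t^mM_{\sigma^*\otimes\tau}$. As $t$ has positive weight, this tower stabilizes in each weight. Let $H_{\sigma\tau}$ be the direct sum of the stable weight spaces. It is an equivariant $R(\cX)$-module on which $t$ is injective, and $H_{\sigma\tau}/tH_{\sigma\tau}=M_{\sigma^*\otimes\tau}$. It is finitely generated by the graded Nakayama lemma. It is MCM because it is graded and its reduction modulo $t$ is MCM.

Set $\cM_\tau=H_{1\tau}$. Composition defines a map $H_{\sigma\tau}\to\Hom(\cM_\sigma,\cM_\tau)$. It shows that the natural injection of $\Hom(\cM_\sigma,\cM_\tau)/t$ into $\Hom(M_\sigma,M_\tau)=M_{\sigma^*\otimes\tau}$ is surjective. Hence $\Hom(\cM_\sigma,\cM_\tau)$ is MCM as well.
\end{proof}

Next we show that if an extension deforms, then its goodness can be tested in codimension $2$.

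\begin{proposition}\label{p:criterion}
Let $\cF$ be an MCM sheaf on $\cY$ such that $F=\cF|_Y$ is an extension of a representation $\tau$. Put $\cN=H^0(\cY,\cF)$, so that $\cN/t\cN\subset H^0(Y,F)\subset M_\tau$. Let $Q=M_\tau/(\cN/t\cN)$. The following are equivalent:
\begin{enumerate}
\item $F$ is good.
\item Over $X^1$ we have $\pi_*F=M_\tau$ and $R^1\pi_*F=0$.
\item The support of $Q$ has codimension at least $3$ in $X$.
\item $Q=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the long exact sequence of $0\to\cF\xrightarrow{t}\cF\to F\to0$. Clearly (1) implies (2). If (2) holds, then $t$ acts surjectively on the stalks of $R^1\Pi_*\cF$ at points of $X^1$. These stalks vanish by Nakayama's lemma, so $Q$ vanishes on $X^1$, which gives (3).

The module $\cN$ is reflexive, because $\cX$ and $\cY$ share a big open subset. So (3) implies (4) by Lemma \ref{l:depth}.

If (4) holds, then $\cN$ is MCM along $t=0$. It is MCM elsewhere because $\Pi$ is an isomorphism there. Lemma \ref{l:small} gives $H^i(\cY,\cF)=0$ for $i>0$, and (1) follows.
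\end{proof}

\section{Construction of Procesi sheaves}\label{s:procesi}

Let $\cF_\tau=(\Pi^*\cM_\tau)^{**}$ be the strict transform of $\cM_\tau$. Comparing sections on a common big open subset gives
\begin{equation}\label{e:strict}
H^0(\cY,\sHom(\cF_\sigma,\cF_\tau))=\Hom(\cM_\sigma,\cM_\tau).
\end{equation}
By Proposition \ref{p:deform}, the sheaf $\sHom(\cF_\sigma,\cF_\tau)$ is MCM where $t\ne0$.

\begin{lemma}\label{l:reduce}
If every $\sHom(\cF_\sigma,\cF_\tau)$ is MCM on all of $\cY$, then the sheaves $\cP_\tau=\cF_\tau|_Y$ define a Procesi sheaf.
\end{lemma}

\begin{proof}
Taking $\sigma=1$ shows that $\cF_\tau$ is MCM. So $\cP_\tau$ is an extension of $\tau$, and $\cF_\tau$ is locally free along $Y_{\reg}$. The reflexive sheaves $\sHom(\cF_\sigma,\cF_\tau)|_Y$ and $\sHom(\cP_\sigma,\cP_\tau)$ agree on $Y_{\reg}$, so they are equal. By \eqref{e:strict} and Proposition \ref{p:deform}, the sheaf $\sHom(\cF_\sigma,\cF_\tau)$ satisfies condition (4) of Proposition \ref{p:criterion}.
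\end{proof}

\begin{theorem}\label{t:abelian}
Let $X$ be any conical symplectic singularity, and suppose $\Gamma$ is abelian. Then every $\Q$-factorial terminalization of $X$ carries a Procesi sheaf.
\end{theorem}

\begin{proof}
The sheaf $\cH=\sHom(\cF_\sigma,\cF_\tau)$ is reflexive of rank one. It is invertible along $Y_{\reg}$, where $\cY$ is smooth. So the torsion-free sheaf $\cH/t\cH$ embeds in a divisorial sheaf $\co_Y(D)$, with cokernel supported on the singular locus of $Y$. Since $Y$ is klt and $\Q$-factorial, $\co_Y(D)$ is MCM \cite[Corollary 5.25]{KM}. By (S1) and Lemma \ref{l:depth}, we get $\cH/t\cH=\co_Y(D)$. Thus $\cH$ is MCM along $Y$, and Lemma \ref{l:reduce} applies.
\end{proof}

We turn to orbit covers. Let $e\in\fg$ be nilpotent and let $G^e_0\subset H\subset G^e$. Put
$$
\hO=G/H,\qquad X=\Spec R(\hO),\qquad \tX=\Spec R(\tO),\qquad\Gamma=H/G^e_0 .
$$
Then $X$ is a conical symplectic singularity, with $\C^*$ acting by the lift of the square of the dilation action \cite{BrK}. The map $\tX\to X$ is \'etale over $X_{\reg}$ by purity.

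By \cite[Section 4]{Lo2} and \cite[Corollary 4.3]{Mat}, the variety $X$ has a $\Q$-factorial terminalization of the form
$$
Y_P=G\times^P(X_L\times\fu).
$$
Here $P=LU$ is a parabolic subgroup, $L/K$ is a birationally rigid cover of a nilpotent orbit in $\fl$, and $X_L=\Spec R(L/K)$ is $\Q$-factorial and terminal. The $P$-variety $X_L\times\fu$ is the fiber product of the finite map $\mu_L:X_L\to\fl$ with the projection $\fp\to\fl$.

Choose $z$ in the center of $\fl$ with centralizer $L$. Using $(t,x)\mapsto tz+\mu_L(x)$ in place of $\mu_L$, we obtain a family
$$
\cY_P=G\times^P(\A^1\times X_L\times\fu),
$$
which is projective over $\fg\times\A^1$. We give $t$ weight $2$. For $t\neq0$ the element $y=tz+\mu_L(x)$ acts invertibly on $\fu$, so $U$ acts simply transitively on $y+\fu$. Hence
\begin{equation}\label{e:generic}
\cY_P\cap\{t\ne0\}\cong \C^*\times(G\times^LX_L),
\end{equation}
which is affine. The vanishing of $H^1(Y_P,\co)$ and the graded Nakayama lemma give $H^1(\cY_P,\co)=0$, so $R(\cY_P)/t=R(X)$. Thus $\cY_P$ satisfies (S3).

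The following lemma should be compared with \cite{Na2}.

\begin{lemma}\label{l:all}
Every $\Q$-factorial terminalization $Y'$ of $X$ is isomorphic to $Y_{P'}$ for some parabolic $P'$ with Levi factor $L$.
\end{lemma}

\begin{proof}
By semismallness, $Y^1$ is a big open subset of both $Y'$ and $Y_P$. The class group of the $\Q$-factorial cone $X_L$ is torsion, so $\Cl(Y_P)\otimes\Q$ is spanned by characters of $L$. Hence there is a character $\nu$ whose line bundle on $Y^1$ extends to an ample line bundle on $Y'$. Since ampleness is an open condition, we may assume that $\nu$ is orthogonal only to the roots of $L$. Choose $P'$ so that $\nu$ is ample on $G/P'$.

The ring $R(\cY_P)$ is the integral closure of $R(\fg\times\A^1)$ in the function field of \eqref{e:generic}, so it does not depend on $P$. Thus $\cY_P$ and $\cY_{P'}$ are small modifications of the same $\cX$. The class $\nu$ is relatively ample on $\cY_{P'}$, and it is relatively ample on $\cY_P$ over a neighborhood of $X^1$. So the two modifications agree over that neighborhood. It follows that $Y'$ and $Y_{P'}$ are both equal to $\Proj\bigoplus_m H^0(Y^1,\co(m\nu))$.
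\end{proof}

Let $V$ be a finite-dimensional $K$-module. The bundle $L\times^KV$ on the big open subset $L/K\subset X_L$ extends to a reflexive $L$-equivariant sheaf $N(V)$ on $X_L$. Pulling back to $\A^1\times X_L\times\fu$ and inducing to $G$, we obtain a reflexive $G$-equivariant sheaf $\cV$ on $\cY_P$.

\begin{theorem}\label{t:procesi}
Every $\Q$-factorial terminalization of $X=\Spec R(\hO)$ carries a Procesi sheaf. On $Y_P$ one can take $\cP_\tau\cong\cV_\tau|_{Y_P}$ as $G$-equivariant sheaves, where each $V_\tau$ is an irreducible $K$-module.
\end{theorem}

\begin{proof}
By Lemma \ref{l:all} we may assume that $Y=Y_P$, and we take $\cY=\cY_P$. Let $\Omega\subset\cY$ be the open set of points whose $G$-orbit has dimension $2n$. Its fiber $\Omega_a$ over $a\in\A^1$ is the open orbit of the corresponding fiber of $\cY$. So $\Omega_0=G/H$, and $\Omega\setminus\Omega_0\cong\C^*\times G/K$ by \eqref{e:generic}. The set $\Omega$ is smooth and big in $\cY$. The sheaf $\cF_\tau$ is locally free on $\Omega$, and it restricts to $G\times^H\tau$ on $\Omega_0$.

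The sections of $\cF_\tau$ over the curve $\C^*\times\{K\}$ form a nonzero rational $K$-module. Choose an irreducible submodule $V_\tau$. Its inclusion defines a nonzero $G$-equivariant map
$$
\varphi:\cV_\tau\to\cF_\tau\qquad\text{on }\Omega\setminus\Omega_0.
$$
After multiplying $\varphi$ by a rational function of $t$, we may assume that it is regular on $\Omega$ and does not vanish identically on any $\Omega_a$.

For $a\ne0$, the restriction of $\varphi$ to $\Omega_a$ is injective on fibers, because $V_\tau$ is irreducible. Its restriction to $\Omega_0$ is surjective on fibers, because $\tau$ is irreducible. So the two bundles have the same rank, and $\varphi$ is an isomorphism on $\Omega$. Both sheaves are reflexive, and therefore $\cF_\tau\cong\cV_\tau$ on $\cY$.

Locally over $G/P$, the variety $\cY$ is the product of $X_L$ with a smooth variety having $\A^1$ as a factor. In these coordinates $\sHom(\cF_\sigma,\cF_\tau)$ is the pullback of the sheaf $\sHom(N(V_\sigma),N(V_\tau))$ on $X_L$. This pullback is MCM where $t\ne0$. Hence the sheaf on $X_L$ is MCM, and so its pullback is MCM everywhere. Lemma \ref{l:reduce} completes the proof.
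\end{proof}

\section{The graded $G$-module structure of $R(\tO)$}\label{s:Gmod}

We begin by comparing the special and general fibers of $\cY_P$ as $G$-modules, following Borho and Kraft \cite{BoK}.

\begin{lemma}\label{l:fibers}
Let $\cN$ be a finitely generated equivariant $R(\cX)$-module on which $t$ is injective. Then $\cN/t\cN\cong\cN/(t-1)\cN$ as $G$-modules.
\end{lemma}

\begin{proof}
Each space $\Hom_G(V^G_\mu,\cN)$ is a torsion-free graded $\C[t]$-module whose weights are bounded below. It is therefore free.
\end{proof}

Applying the lemma to $\cM_\tau=H^0(\cY,\cV_\tau)$ gives the following for every orbit.

\begin{corollary}\label{c:induced}
With the notation of Theorem \ref{t:procesi}, there is an isomorphism of $G\times\Gamma$-modules
$$
R(\tO)\cong\bigoplus_{\tau\in\Irr\Gamma}\Ind_K^G(V_\tau)\otimes\tau^* .
$$
\end{corollary}

For the rest of this section and the next, let $P=LU\supset B$ be any parabolic, and let $e\in\fu$ be a Richardson element. Then $[\fp,e]=\fu$ and $G^e_0\subset P$. The variety $Y=T^*(G/P)$ has open orbit $\hO=G/P^e$, and it is a symplectic resolution of $X=\Spec R(\hO)$. This is the case in which $X_L$ is a point, $K=L$, and $\Gamma=P^e/P^e_0$.

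A \emph{lift} of $\tau\in\Irr\Gamma$ is a $P$-module whose restriction to $P^e$ is isomorphic to $\tau$. A lift is irreducible, so it is of the form $V_\lambda$. It defines an extension of $\tau$ to $Y$, and we call the lift \emph{good} if this extension is good, that is, if \eqref{e:main2} holds. In this setting Theorem \ref{t:procesi} reads as follows.

\begin{theorem}\label{t:cotangent}
There are lifts $V_\tau$ of the representations $\tau\in\Irr\Gamma$, with $V_1$ trivial, such that
$$
H^i(G/P,R(\fu)\otimes V_\sigma^*\otimes V_\tau)=
\begin{cases} M_{\sigma^*\otimes\tau}& i=0,\\ 0& i>0.\end{cases}
$$
In particular, each $V_\tau$ is a good lift, and $M_\tau\cong\Ind_L^GV_\tau$.
\end{theorem}

\begin{remark}
This gives a proof of the lifting theorem of \cite{Som} that uses no classification. Let $\{e,h,f\}$ be any $\mathfrak{sl}_2$-triple, let $\fg=\bigoplus\fg_i$ be the grading by $h$, and let $P=LU$ be the parabolic with Lie algebra $\fg_{\ge0}$. The connected subgroup $G'$ with Lie algebra $\bigoplus\fg_{2i}$ is reductive and contains $L$. The element $e$ is Richardson for $P\cap G'$. Both $G^e$ and $(P\cap G')^e$ are semidirect products of $L^e$ with subgroups of $U$. Theorem \ref{t:cotangent} for $G'$ therefore lifts each irreducible representation of $G^e/G^e_0$ to $L$, and hence to $P$.
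\end{remark}

We now describe the grading. As in \cite{GLS}, we give linear functions on $\fg$ degree $1$. Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple. Viewing elements of $M_\tau$ as functions $\phi:G\to\tau$, the degree $d$ part $M_\tau^d$ is defined by $\phi(g\exp(sh))=e^{2ds}\phi(g)$.

The element $h$ lies in $\fp$, because $[\fp,e]=\fu$ and $\fg^e\subset\fp$. For $p\in P^e$, the difference $\operatorname{Ad}(p)h-h$ lies in $\fg^e$, which acts trivially on any lift $V_\lambda$. By Schur's lemma, $h$ acts on $V_\lambda$ by a scalar, which we denote by $\lambda(h)$. Define $\wp_q$ by $\sum_\nu\wp_q(\nu)e^\nu=\prod_\alpha(1-qe^\alpha)^{-1}$, where $\alpha$ runs over the weights of $\fu^*$.

\begin{proposition}\label{p:graded}
If $V_\lambda$ is a good lift of $\tau$, then $H^0(G/P,R^m(\fu)\otimes V_\lambda)=M_\tau^{m-\lambda(h)/2}$, and
$$
\sum_d[M^d_\tau:V^G_\mu]\,q^d=q^{-\lambda(h)/2}\sum_{w\in W}(-1)^{\ell(w)}\wp_q\bigl(w(\mu+\rho)-\lambda-\rho\bigr).
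$$
\end{proposition}

\begin{proof}
A section on the left is a function $\psi:G\times\fu\to V_\lambda$ of degree $m$ on $\fu$ with $\psi(gp,u)=p^{-1}\psi(g,p\cdot u)$. Its image in $M_\tau$ is $\phi(g)=\psi(g,e)$, and $\phi(g\exp(sh))=e^{(2m-\lambda(h))s}\phi(g)$. This proves the first statement. Since the higher cohomology vanishes, the space of sections equals the Euler characteristic of $R^m(\fu)\otimes\C_\lambda$ on $G/B$. The second statement follows from Bott's theorem.
\end{proof}

\section{Minimal lifts}\label{s:minimal}

We now determine all good lifts. By Proposition \ref{p:criterion}, a lift that is not good fails along a leaf of codimension $2$. We will detect this failure in the second coefficient of a heat trace. For a $G$-module $N$ with finite multiplicities and $s>0$, put
$$
\Theta_N(s)=\sum_\mu[N:V^G_\mu]\,\dim V^G_\mu\;e^{-s\,c_G(\mu)} .
$$
Recall that $2n=\dim Y=\dim G/L$.

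\begin{lemma}\label{l:heat}
\begin{enumerate}
\item There are constants $a>0$ and $b$, independent of $\lambda$, such that as $s\to0$,
$$
\Theta_{\Ind_L^GV_\lambda}(s)=a\dim(V_\lambda)\,s^{-n}\bigl(1+(b-c_L(\lambda))s+O(s^2)\bigr).
$$
\item Let $N\ne0$ be a finitely generated $G$-equivariant $R(\fg)$-module with finite multiplicities, whose support has dimension $d$. Then $\Theta_N(s)\ge Cs^{-d/2}$ for some $C>0$ and all small $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose compact forms $L_c\subset G_c$, and give the real $2n$-manifold $G_c/L_c$ the metric defined by the invariant form. By the Peter--Weyl theorem, $\Theta$ is the heat trace of the Casimir operator of $G_c$ on the sections of $G_c\times^{L_c}V_\lambda$. This operator equals $\nabla^*\nabla+c_L(\lambda)$, where $\nabla$ is the canonical connection \cite[Section 5.2]{BGV}. For any unitary connection on a bundle of rank $r$, one has
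$$
\operatorname{Tr}e^{-s\nabla^*\nabla}=r(4\pi s)^{-n}\Bigl(\operatorname{vol}+\frac s6\int\operatorname{scal}+O(s^2)\Bigr),
$$
where $\operatorname{scal}$ is the scalar curvature \cite{Gil}. Multiplying by $e^{-sc_L(\lambda)}$ gives the formula.

(2) Let $N_0$ be a finite-dimensional $G$-submodule generating $N$, and put $N_m=R^{\le m}(\fg)N_0$. For $m\ge1$ we have $\dim N_m\ge C_1m^d$ with $C_1>0$. The weights of $N_m$ have length $O(m)$, so $c_G(\mu)\le C_2m^2$ for each constituent $V^G_\mu$ of $N_m$. Hence $\Theta_N(s)\ge C_1m^de^{-sC_2m^2}$. Take $m=\lceil s^{-1/2}\rceil$.
\end{proof}

Following \cite{Som}, we call a lift $V_\lambda$ of $\tau$ \emph{minimal} if $|\lambda|$ is minimal among the lifts of $\tau$.

\begin{theorem}\label{t:casimir}
Let $P=LU$ be any parabolic, and let $V_\lambda$ be a lift of $\tau\in\Irr(P^e/P^e_0)$. The following are equivalent:
\begin{enumerate}
\item $V_\lambda$ is good.
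\item $\Ind_L^GV_\lambda\cong M_\tau$ as $G$-modules.
\item $c_L(\lambda)$ is minimal among the lifts of $\tau$.
\end{enumerate}
Every good lift is minimal. If $(\lambda,\rho_L)$ takes the same value on all lifts of $\tau$, then every minimal lift is good.
\end{theorem}

\begin{proof}
By Theorem \ref{t:cotangent}, there is a good lift $V_\nu$ with $M_\tau\cong\Ind_L^GV_\nu$. Apply Proposition \ref{p:criterion} to the vector bundle on $\cY_P$ defined by $V_\lambda$. By Lemma \ref{l:fibers} and \eqref{e:generic}, $\cN/t\cN\cong\Ind_L^GV_\lambda$. So the module $Q$ of that proposition satisfies
\begin{equation}\label{e:Q}
\Ind_L^GV_\nu\cong\Ind_L^GV_\lambda\oplus Q
\end{equation}
as $G$-modules. All multiplicities are finite, so (2) is equivalent to $Q=0$, and hence to (1).

Both lifts have dimension $\dim\tau$. By \eqref{e:Q} and Lemma \ref{l:heat}(1),
$$
\Theta_Q(s)=a\dim(\tau)\bigl(c_L(\lambda)-c_L(\nu)\bigr)s^{1-n}+O(s^{2-n}).
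$$
Since $\Theta_Q\ge0$, we get $c_L(\lambda)\ge c_L(\nu)$. So (3) means that $c_L(\lambda)=c_L(\nu)$, and this holds if $Q=0$. Conversely, if $c_L(\lambda)=c_L(\nu)$, then $\Theta_Q(s)=O(s^{2-n})$. The module $Q$ is finitely generated over $R(\fg)$, so by Lemma \ref{l:heat}(2) its support is empty or has dimension at most $2n-4$. Then $V_\lambda$ is good by Proposition \ref{p:criterion}.

For any lift $V_\lambda$, the irreducible $G$-module with extremal weight $\lambda$ contains $V_\lambda$ as an $L$-submodule. It therefore occurs in $\Ind_L^GV_\lambda$, and by \eqref{e:Q} it occurs in $\Ind_L^GV_\nu$. So $\nu$ is one of its weights, and $|\nu|\le|\lambda|$. By the equivalence of (1) and (2), this argument applies to every good lift $V_\nu$. The last assertion follows from (3), since $c_L(\lambda)=|\lambda|^2+2(\lambda,\rho_L)$.
\end{proof}

\begin{corollary}\label{c:GLS}
For any $G$ and $P$, a lift of a one-dimensional representation is good if and only if it is minimal. In particular, \cite[Conjecture 8.1]{GLS} holds.
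\end{corollary}

\begin{proof}
If $V_\lambda$ is one-dimensional, then $(\lambda,\rho_L)=0$. The conjecture asserts that $H^i(G/P',R(\fu')\otimes\C_{\mu'})=0$ for $i>0$, for certain characters $\mu'$ of parabolic subgroups $P'\subset SL_n$. By \cite[Propositions 6.5 and 6.10]{GLS}, these characters are minimal lifts to $P'$.
\end{proof}

\section{Sommers's conjecture}\label{s:sommers}

In this section $G$ is simple and simply connected. Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple with $h$ antidominant in the Lie algebra of $T$. Let $P=LU$ be the Jacobson--Morozov parabolic, and put $\fo=\fg_{\ge2}$. Then $G^e=P^e$. Lifts and minimal lifts of irreducible representations $\tau$ of $A(\co)=G^e/G^e_0$ are defined as before. In the conventions of \cite[Section 8]{GLS}, Sommers's conjecture \cite[Conjecture 4.2]{Som} states that if $V_\lambda$ is a minimal lift of $\tau$, then for all $m$,
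\begin{equation}\label{e:sommers}
H^i(G/P,R^m(\fo)\otimes V_\lambda)\cong
\begin{cases} M_\tau^{m-\lambda(h)/2}& i=0,\\ 0& i>0.\end{cases}
\end{equation}
If $\co$ is even, then $\fo=\fu$, and we are in the setting of Section \ref{s:minimal}. The next lemma uses the description of centralizers and component groups in \cite[Sections 6.1 and 8.4]{CM}.

\begin{lemma}\label{l:rho}
Suppose $\co$ is even. Then $(\lambda,\rho_L)$ takes the same value on all lifts $V_\lambda$ of a given $\tau$.
\end{lemma}

\begin{proof}
The number $(\lambda,\rho_L)$ depends only on the restriction of $V_\lambda$ to $[\fl,\fl]$, and it is unchanged under duality. We may assume $\dim\tau>1$, which excludes types $A$ and $C$.

Suppose $G$ is exceptional. If $\dim\tau=2$, then $V_\lambda$ is the standard module of a factor of $L$ of type $A_1$, and $(\lambda,\rho_L)$ depends only on the length of its root. This settles the simply laced types. In types $G_2$ and $F_4$, the orbit must be $G_2(a_1)$ or $F_4(a_3)$, and $L$ has only one such factor.

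If $\dim\tau>2$, the orbit is $F_4(a_3)$ or $E_8(a_7)$. For $F_4(a_3)$ we have $A(\co)=S_4$ and $\dim\tau=3$, and $L$ has type $A_1+A_2$. The two-dimensional representation of $S_4$ has a lift, so the image of $G^e$ in the adjoint group of the $A_1$ factor is $S_3$. The three-dimensional module of that factor is therefore reducible under $G^e$. So $V_\lambda$ is the standard module of $A_2$ or its dual. For $E_8(a_7)$ we have $A(\co)=S_5$ and $\dim\tau\in\{4,5,6\}$, and $L$ has type $A_3+A_4$. In each of these dimensions, $[\fl,\fl]$ has only one irreducible module up to duality.

Finally let $G=\mathrm{Spin}_N$, and let $E_i\subset\C^N$ be the eigenspaces of $h$. The image of $L$ in $SO_N$ is $\prod_{i>0}GL(E_i)\times SO(E_0)$. Accordingly, write $V_\lambda=V'\otimes V''$ as a projective representation, where $V''$ belongs to the last factor. The centralizer of the triple in $O_N$ is a product of orthogonal and symplectic groups. Let $D\subset SO_N$ be the group of diagonal sign changes in the orthogonal factors that have determinant one on $\C^N$. The preimage of $D$ in $G$ surjects onto $A(\co)$, so $V'$ and $V''$ are projectively irreducible under $D$. Since $D$ acts diagonally on each $E_i$, it fixes a highest weight line in $V'$. Hence $\dim V'=1$.

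It follows that $m=\dim E_0\ge3$. Since $D$ is abelian and $\dim\tau>1$, the nontrivial element in the kernel of $G\to SO_N$ acts by $-1$. The group $D$ acts on $E_0$ by sign changes in an orthonormal basis. So $V''$ is irreducible under the preimage in $\mathrm{Spin}_m$ of the full group of sign changes in $SO_m$. In other words, $V''$ is a simple module for the even Clifford algebra, and it has the dimension of a spin module ($m$ odd) or a half-spin module ($m$ even). An irreducible $\mathrm{Spin}_m$-module that does not factor through $SO_m$ contains all the weights of one of these modules. So $V''$ is a spin or half-spin module, which determines $(\lambda,\rho_L)$.
\end{proof}

\begin{theorem}\label{t:sommers}
Let $\co$ be an even nilpotent orbit, and let $\tau$ be an irreducible representation of $A(\co)$. A lift of $\tau$ to the Jacobson--Morozov parabolic is good if and only if it is minimal. In particular, Sommers's conjecture \eqref{e:sommers} holds for $\co$.
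\end{theorem}

\begin{proof}
Combine Theorem \ref{t:casimir}, Lemma \ref{l:rho} and Proposition \ref{p:graded}.
\end{proof}

\begin{example}
Let $\co=E_8(a_7)$, and number the fundamental weights $\omega_i$ as in Bourbaki. The character group of $L$ is generated by $\omega_5$. Since $G^e_0$ is unipotent and the sign character of $S_5$ has a lift, $\omega_5$ lifts the sign character. Lifts are preserved by duality and by twisting with $\omega_5$, so every irreducible $L$-module of dimension $4$, $5$ or $6$ is a lift. The projections of $\omega_8,\omega_6,\omega_1,\omega_2,\omega_7$ to the line through $\omega_5$ are $\frac14,\frac34,\frac25,\frac35,\frac12$ times $\omega_5$. As all representations of $S_5$ are self-dual, these five weights give minimal lifts of the five representations of dimension greater than one. Therefore
$$
R(\tO)\cong\Ind_L^G\bigl(V_0+V_{\omega_5}+4V_{\omega_8}+4V_{\omega_6}+5V_{\omega_1}+5V_{\omega_2}+6V_{\omega_7}\bigr),
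$$
and Proposition \ref{p:graded} gives the grading.
\end{example}

\begin{proposition}\label{p:counter}
Let $\co$ be the orbit of Jordan type $(6,3)$ for $G=SL_9$. There is a minimal lift of a character of $A(\co)$ for which \eqref{e:sommers} fails.
\end{proposition}

\begin{proof}
Index a basis $v_i$ of $\C^9$ by $I=\{0,\pm1,\pm2,\pm3,\pm5\}$, and let $\epsilon_i$ be the weight of $v_i$. Put $hv_i=iv_i$. Put $ev_i=v_{i+2}$ if $i+2\in I$, and $ev_i=0$ otherwise. Since $h$ is regular, $P=B$ and $L=T$. The group $T^e$ consists of the elements acting by a scalar $a$ on the $v_i$ with $i$ odd and by a scalar $b$ on the others, where $a^6b^3=1$. Its identity component is defined by $a^2b=1$. Let $\tau$ be the character $a^2b$ of $A(\co)$, and set
$$
\lambda=\epsilon_{-5}+\epsilon_0+\epsilon_5 .
$$
Then $\lambda$ lifts $\tau$. It is minimal, because it is minuscule and all lifts of $\tau$ have the same central character.

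The subspace $\operatorname{im}(e^2)+e(\ker e^3)$ of $\C^9$ is $G^e$-stable. The quotient has basis $v_{-5},v_{-3},v_{-2}$, so $G^e$ acts on its determinant by $\tau$. By Frobenius reciprocity, $\Lambda^3\C^9$ occurs in $M_\tau$.

We claim that $\Lambda^3\C^9$ has multiplicity zero in $\sum_i(-1)^iH^i(G/B,R(\fo)\otimes\C_\lambda)$. The weights of $(\fu/\fo)^*$ are $\beta_j=\epsilon_j-\epsilon_{j+1}$ for $-3\le j\le2$. For a subset $S$ of these indices, put $\beta_S=\sum_{j\in S}\beta_j$. By the Koszul resolution of $R(\fo)$ and \cite[Lemma 2.1]{McG}, the Euler characteristic equals
$$
\sum_S(-1)^{|S|}\Ind_T^G(\lambda+\beta_S).
$$
So the multiplicity is the signed number of sets $S$ for which all coordinates of $\lambda+\beta_S$ are $0$ or $1$. A maximal interval $\{j,\dots,k-1\}$ in $S$ contributes $\epsilon_j-\epsilon_k$ to $\beta_S$, and the coordinate at $k$ becomes negative unless $k=0$. The sets that contribute are thus $\emptyset$, $\{-1\}$, $\{-2,-1\}$ and $\{-3,-2,-1\}$. Their signed number is $1-1+1-1=0$. This proves the claim, which contradicts \eqref{e:sommers}.
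\end{proof}

\begin{remark}
We have read the conjecture, as in \cite{GLS}, as an assertion about every minimal lift. Proposition \ref{p:counter} does not exclude that \eqref{e:sommers} holds for a suitably chosen minimal lift when $\co$ is not even.
\end{remark}

\section{Other symplectic singularities}\label{s:general}

We return to the setting of Section \ref{s:deform}. The next result is an analogue of Corollary \ref{c:GLS} for an arbitrary symplectic resolution. By a \emph{positive root} of $Y$ we mean an effective exceptional cycle $Z$ with $Z^2=-2$ on one of the surfaces $S_x$ of (S2).

\begin{theorem}\label{t:line}
Let $Y\to X$ be a projective symplectic resolution of a conical symplectic singularity. Let $F$ be a line bundle on $Y$ that extends a character of $\Gamma$. Then $F$ is good if and only if $|F\cdot Z|\le1$ for every positive root $Z$.
\end{theorem}

\begin{proof}
The bundle $F$ admits a $\C^*$-linearization. Since $H^2(Y,\co_Y)=0$, it extends equivariantly to all thickenings of $Y$ in $\cY$. The graded form of Grothendieck's existence theorem then extends it to $\cY$. So we may apply condition (2) of Proposition \ref{p:criterion}. Near a singular point $x\in X^1$, a line bundle on $Y^1$ is determined by its degrees on the exceptional curves, and so it is pulled back from $S=S_x$. It remains to prove that a line bundle $F$ on $S$ has reflexive direct image and vanishing $H^1$ if and only if its class is zero or a minuscule weight.

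Suppose that $R\pi_*F$ is a reflexive sheaf. It is then MCM, so by duality $R\pi_*F^{-1}$ is a sheaf too. Hence $H^1(F^{\pm1}|_Z)=0$ for each positive root $Z$. It follows that $0\le\chi(F^{\pm1}|_Z)=1\pm F\cdot Z$.

Conversely, zero and the dominant minuscule weights are the classes of the tautological line bundles, which have the required property \cite{GV}. If $F\cdot C=1$ for an exceptional curve $C$, then the class of $F(C)$ is the reflection of the class of $F$. The sequence $0\to F\to F(C)\to\co_C(-1)\to0$ gives $R\pi_*F=R\pi_*F(C)$. Every minuscule weight is obtained from a dominant one by such steps.
\end{proof}

\begin{remark}
It is asked in \cite[Remark 2.3]{GLS} whether the normalization of $Y$ in $\tX$ always has rational singularities. Two known results show that it does not. Let $Y$ be the Hilbert scheme of $m$ points in $\C^2$, and let $\tX=\C^{2m}$. By \cite{Hai}, the normalization is the isospectral Hilbert scheme, and it is Gorenstein. By \cite{Sca}, it is not log canonical for $m\ge9$. Gorenstein rational singularities are canonical, so its singularities are not rational.
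\end{remark}

Procesi sheaves, on the other hand, exist in that example. They exist for all linear quotients by \cite{BK} and \cite{Lo1}, for all abelian covers by Theorem \ref{t:abelian}, and for all nilpotent orbit covers by Theorem \ref{t:procesi}. This suggests the following.

\begin{conjecture}\label{conj:general}
Let $X$ be a conical symplectic singularity, and let $\tX\to X$ be a finite Galois cover that is \'etale over $X_{\reg}$. Then every $\Q$-factorial terminalization of $X$ carries a Procesi sheaf.
\end{conjecture}

By Lemma \ref{l:reduce}, it would be enough to show that the sheaves $\sHom(\cF_\sigma,\cF_\tau)$ are MCM along $Y$.

\end{document}
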